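# Approximating the Expected Fréchet Distance for Uncertain Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Fan, Löffler, Popov, Raichel, and Roeloffzen introduced the expected Fréchet distance between uncertain curves and proved that computing it is #P-hard. We show that it can be approximated essentially as fast as the distance between two precise curves.

For the continuous and the discrete distance in any constant dimension, we give a randomised $(1+\varepsilon)$-approximation that runs in $\tilde O(n^2/\varepsilon^2)$ time after preprocessing the vertex distributions. The vertices may be distributed on finite sets, line segments, or disks. The result also holds when consecutive vertices are dependent and form a finite Markov chain. To our knowledge, no polynomial-time approximation scheme was previously known in any of these models.

For vertices with constantly many possible locations, we also obtain a $(3+\varepsilon)$-approximation in $\tilde O(n^{5/3+\eta}/\varepsilon^2)$ time, for every fixed $\eta>0$. Up to $\eta$, this matches the best known exponent for precise curves. Under the Orthogonal Vectors Hypothesis, no factor below $3$ is possible in strongly subquadratic time.

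## 1 Introduction

When the vertices of two trajectories are known only through probability distributions, their Fréchet distance is a random variable. Its minimum and maximum describe extreme realisations, whereas its expectation takes the probabilities into account. Buchin et al. [4] showed that computing the expectation is #P-hard, even when every vertex has at most two equally likely locations. Their algorithms for it restrict the alignment to a time band and are exponential in the width of the band. This leaves open whether the unrestricted expectation can be approximated efficiently.

Averaging over random realisations faces two obstacles. First, the expectation may come entirely from rare events. On the real line, compare $\langle 0,2M\rangle$ with $\langle 0,x,y,2M\rangle$, where $x$ is uniform in $[0,M+1]$ and $y$ is uniform in $[M,2M]$. The distance is positive with probability $\Theta(M^{-2})$, which is exponentially small in the input size. Rare events with a large distance also appear hard to find, since maximising the distance is NP-hard [4]. Second, each sample costs nearly quadratic time to evaluate. We overcome both obstacles.

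### 1.1 Previous Work

**Geometric computing under uncertainty:** Ahn et al. [1] computed the lower bound discrete Fréchet distance of imprecise curves. Buchin et al. [4] studied the lower bound, upper bound, and expected distance, and later work treated the two bounds in one dimension [5]. Buchin and Sijben [7] considered random vertices and found the single coupling that is most likely to achieve a given distance.

Approximation schemes for other expectations over random points, such as spanning trees, closest pairs, and matchings, are due to Kamousi, Chan, and Suri [19] and to Huang and Li [17]. The latter work is the closest to ours in method, as it also isolates the rare events that defeat plain sampling.

**Fréchet distance:** For precise curves, exact algorithms take nearly quadratic time [2, 12], and only logarithmic factors have been removed [8]. Buchin, Ophelders, and Speckmann [6] reduced Orthogonal Vectors to approximation within any factor below $3$. Their lower bound therefore holds under the Orthogonal Vectors Hypothesis (OVH), which the recently announced refutation of the Exponential Time Hypothesis does not refute (see [16]).

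Cheng, Huang, and Zhang [9] gave the first constant factor in strongly subquadratic time. Van der Horst and Ophelders [15] reached $3+\varepsilon$ in $\tilde O(n^{5/3})$ time. Huang, Wang, and Zhang [16] obtained a constant factor in $O(n^{1+\eta})$ time.

**Table 1.** Running times for both the continuous and the discrete distance. Here $k$ bounds the number of options per vertex and $N$ is the size of the Markov chains.

| Factor | Precise curves | Uncertainty model | Expected distance (this paper) |
|---|---|---|---|
| $1+\varepsilon$ | $\tilde O(n^2)$ [2, 12] | points, segments, disks | $\tilde O(nk^3+n^2/\varepsilon^2)$, Theorem 11 |
| $3+\varepsilon$ | $\tilde O(n^{5/3})$ [15] | points | $\tilde O(k^{O(1)}n^{5/3+\eta}/\varepsilon^2)$, Theorem 16 |
| $1+\varepsilon$ | $\tilde O(n^2)$ [2, 12] | Markov chains | $\tilde O(N+n^2/\varepsilon^2)$, Theorem 19 |

### 1.2 Our Contributions

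Table 1 lists our results. Precise curves are a special case of uncertain ones. Hence, under OVH for randomised algorithms, the exponent $2$ is optimal for every factor below $3$. For indecisive curves with constantly many options, $3$ is exactly the threshold for strongly subquadratic approximation.

The main structural fact is that the Fréchet distance of independent-vertex curves is bounded by a maximum of local defects, each depending on three random vertices. This bound can be very poor for a single realisation, but *in expectation* it loses only a factor $O(n)$ (Section 4). So about $n$ suitably biased samples suffice. We reject most of them using coarse, fast approximations (Section 3).

To go below quadratic time, we must reject most samples without generating them in full. We prove that a typical sample has few large defects, generate only those, and test the result in sublinear time (Section 5). Section 6 handles dependent vertices.

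We use several known ideas: the union sampler of Karp and Luby [20], a stopping rule in the style of Dagum et al. [11], the reachability structure of Alt and Godau [2], and stopping-time arguments of Lévy and Hoffmann-Jørgensen (see [18]). Lemma 2 is an elementary relative of the length inequality of Cohen-Steiner and Edelsbrunner [10]. The algorithms for precise curves are used as black boxes.

We do not obtain a constant factor in near-linear time, and our subquadratic algorithm applies only to indecisive curves.

## 2 Preliminaries

This section fixes the notation and states the results that we use.

### 2.1 Curves and Metrics

Curves lie in $\mathbb R^d$ for constant $d$. We write $\pi_i$ for the $i$th vertex of $\pi$ and $\pi[i:j]$ for the subcurve between two vertices, with indices truncated to the valid range.

A *matching* is a pair of continuous monotone traversals of two curves, and its *width* is the largest distance between simultaneous positions. The Fréchet distance $d_{\mathrm F}$ is the least width. The discrete distance $d_{\mathrm{dF}}$ is defined in the same way using *couplings*, which are sequences of vertex pairs advancing by at most one vertex on each curve per step.

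Let $Z$ be the distance of interest, either $d_{\mathrm F}$ or $d_{\mathrm{dF}}$, in the Euclidean norm. The analysis uses a single working distance $\rho$. From now on, $\|\cdot\|$ and all lengths refer to the $\ell_1$ norm.

- If $Z=d_{\mathrm F}$, then $\rho$ is the Fréchet distance in this norm.
- If $Z=d_{\mathrm{dF}}$, we first *lift* the curves to $\mathbb R^{d+1}$. Each edge $pq$ is replaced by the two edges through $(p,0)$, $\bigl(\frac{p+q}2,\frac{\|p-q\|}2\bigr)$, and $(q,0)$. Then $\rho$ is the continuous Fréchet distance of the lifted curves.

**Lemma 1.** *There is a constant $\kappa$ such that $\rho/\kappa\le Z\le\kappa\rho$.*

*Proof.* All norms are equivalent, so it suffices to compare $\rho$ with the $\ell_1$ version of $d_{\mathrm{dF}}$. Interpolating the steps of a coupling of width $\delta$ gives a matching of the lifts of width at most $2\delta$.

Conversely, take a matching of the lifts of width $\delta$. Whenever either traversal is at an original vertex, round both positions to the nearer end of their original edge. The height of a lifted point equals the distance from its projection to that end, so the rounded pair is within $\delta$. These pairs form a monotone sequence containing every vertex of both curves, and hence form a coupling. ∎

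In the discrete case, lengths and subcurves henceforth refer to the lifts, while indices refer to the original vertices. Let $n$ bound the number of vertices after lifting. The distance $\rho$ satisfies the triangle inequality. If two curves are cut into equally many consecutive pieces, their distance is at most the largest distance between corresponding pieces.

Let $\Lambda(P)$ be the length of $P$. Let $\hat P$ be its unit-speed parametrisation, extended to be constant outside $[0,\Lambda(P)]$. Define $A(P,Q)=\sup_t\|\hat P(t)-\hat Q(t)\|$.

**Lemma 2.** *Suppose $P$ and $Q$ have at most $e$ edges each. If a matching of width $\delta$ matches arclength position $s$ on $P$ to position $t$ on $Q$, then $|s-t|\le2e\delta$. Consequently, for curves with at most $n$ vertices,*
$$|\Lambda(P)-\Lambda(Q)|\le 2n\rho(P,Q),\qquad \rho(P,Q)\le A(P,Q)\le 2n\rho(P,Q).$$

*Proof.* The prefix of $P$ up to $s$ has at most $e$ edges. Its vertices are matched to ordered points on the prefix of $Q$, so $t\ge s-2e\delta$. The reverse inequality is symmetric.

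It follows that $\|\hat P(s)-\hat Q(s)\|\le\delta+2e\delta$ whenever $s$ is a position on either curve, and hence for all $s$. Finally, traversing both curves at unit speed is a matching. ∎

### 2.2 Uncertainty Models

In the model of [4], an uncertain curve has independent random vertices. We allow each vertex distribution to be a mixture of at most $k$ *components*. A component is a single point, or the uniform distribution on a line segment or a disk (a Euclidean ball if $d\neq2$). The curve is *indecisive* if all components are points.

A *Markov curve* is given by a directed acyclic graph whose states have locations in $\mathbb R^d$. It has an initial distribution and, at each non-sink state, a distribution on the outgoing arcs. A realisation connects the locations visited by the random walk until it reaches a sink. Different states may share a location, so this includes hidden Markov models with finitely many outputs.

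**Problem 3.** Given uncertain curves $\mathcal U$ and $\mathcal V$ with independent realisations $\pi$ and $\sigma$, approximate $\mu=\mathbb E\,Z(\pi,\sigma)$.

Coordinates and radii are integers of absolute value at most $2^L$, and nonzero probabilities are at least $2^{-L}$. We use a real RAM that can draw uniform random numbers, find roots of constant-degree polynomials, and round numbers of magnitude $(2^Ln)^{O(1)}$. The notation $\tilde O$ hides factors polynomial in $L$ and in the logarithms of the input size and $1/\varepsilon$. We assume $0<\varepsilon\le1/2$. Our algorithms succeed with probability at least $2/3$, which can be amplified by taking medians.

### 2.3 Known Tools

For two precise curves with at most $n$ vertices, the following deterministic algorithms are available.

- **(P1)** Both distances can be computed exactly in $O(n^2\log n)$ time [2, 12].
- **(P2)** For $1\le\alpha\le n$, an $O(\alpha)$-approximation of $d_{\mathrm F}$ takes $O((n+n^2/\alpha)\log^3n)$ time [14].
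- **(P3)** A $(3+\varepsilon)$-approximation of either distance takes $\tilde O(n^{5/3})$ time [15].
- **(P4)** For fixed $\eta>0$, an $O_\eta(1)$-approximation of either distance takes $O(n^{1+\eta})$ time [16].

All return upper bounds. By Lemma 1, (P2) also gives an $O(\alpha)$-approximation of $d_{\mathrm{dF}}$.

We use two probabilistic inequalities.

- *Lévy's inequality* [18]: partial sums $S_1,\dots,S_m$ of independent symmetric variables satisfy $\Pr[\max_j|S_j|>s]\le2\Pr[|S_m|>s]$.
- *The Littlewood–Offord–Erdős bound* [13]: a sum of $m$ terms of absolute value at least $r$, with independent uniform signs, lies in a given interval of length $r$ with probability $O(1/\sqrt m)$.

We also use a standard consequence of quantifier elimination [3]. A nonzero real number defined by a constant-size first-order formula with $O(L)$-bit integer coefficients has magnitude at least $2^{-O(L)}$. Thus a set defined by such a formula has volume zero or at least $2^{-O(L)}$, as one sees by considering the largest cube it contains. Likewise, a nonzero distance between curves with integer vertices is at least $2^{-O(L)}$, since it is determined by constantly many vertices [2].

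## 3 Estimating the Expected Distance from a Cover

We express the expectation as a volume. Let $\nu$ be the product of the law of $(\pi,\sigma)$ and Lebesgue measure on $s>0$. For a nonnegative function $F$, put
$$\operatorname{Sub}(F)=\{(\pi,\sigma,s):s<F(\pi,\sigma)\},\qquad\text{so that}\qquad \nu(\operatorname{Sub}(F))=\mathbb E F.$$

**Definition 4.** For a known number $V$, a *$V$-sampler* for a set $T$ either fails or outputs a point. For every measurable $S$, it outputs a point of $S$ with probability $\nu(S\cap T)/V$.

Given $V_i$-samplers for sets $T_i$, we get a $(\sum V_i)$-sampler for their union [20]. Choose $i$ with probability proportional to $V_i$ and run its sampler. Keep the output only if $T_i$ is the first set that contains it.

**Lemma 5.** *Suppose independent trials succeed with probability $p>0$ and take expected time $t$ each. With probability at least $0.99$, we can estimate $p$ within a factor $1\pm O(\varepsilon)$, using expected time $O(t/(p\varepsilon^2))$.*

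*Proof.* Run until there are $r=\lceil100/\varepsilon^2\rceil$ successes, and return $r$ divided by the number of trials. That number has mean $r/p$ and variance at most $r/p^2$. Chebyshev's inequality gives the accuracy, and Wald's identity gives the time. ∎

We stop each algorithm at a sufficiently large multiple of its stated time bound, and then return $0$. If $\mu=0$, no trial will succeed, so this answer is correct. If $\mu>0$, the cut-off adds an arbitrarily small constant to the failure probability. We therefore assume $\mu>0$ and bound expected running times.

**Lemma 6.** *Suppose a set $T$ satisfies $\nu(\operatorname{Sub}(Z)\setminus T)\le\varepsilon\mu$ and has a $V$-sampler with $V=\tilde O(n\mu)$ that runs in $\tilde O(n)$ time. Then $\mu$ can be estimated within a factor $1\pm O(\varepsilon)$ in $\tilde O(n^2/\varepsilon^2)$ time.*

*Proof.* A trial runs the sampler and succeeds if it obtains a point with $s<Z$. Its success probability lies between $(1-\varepsilon)\mu/V$ and $\mu/V$.

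To decide whether $s<Z$, go through the powers of two $\alpha\le n$ in decreasing order. For each, use (P2) to compute $U_\alpha$ with $Z\le U_\alpha\le O(\alpha)Z$, and reject if $U_\alpha\le s$. If the point is never rejected, compute $Z$ by (P1).

A trial passes level $\alpha$ with probability at most $\mathbb E U_\alpha/V=O(\alpha\mu/V)$. The next computation then costs $\tilde O(n^2/\alpha)$. So a trial takes expected time $\tilde O(n+n^2\mu/V)$. By Lemma 5, the total is $\tilde O((nV/\mu+n^2)/\varepsilon^2)$. ∎

## 4 Algorithms for Indecisive and Imprecise Curves

We now construct the set $T$ for curves with independent vertices.

### 4.1 Local Defects

Draw a *reference curve* $c$, an additional independent realisation of $\mathcal U$. Let $h$ be the hybrid curve with $h_i=\pi_i$ for odd $i$ and $h_i=c_i$ for even $i$. Call the subcurve $[i-1:i+1]$ the *window* of $i$. Define the *defects*
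$$a_i=\begin{cases}\rho(c[i-1:i+1],\,h[i-1:i+1])&\text{for odd } i,\\ \rho(h[i-1:i+1],\,\pi[i-1:i+1])&\text{for even } i.\end{cases}$$
Once $c$ is fixed, $a_i$ depends only on $\pi_{i-1},\pi_i,\pi_{i+1}$.

The odd windows partition $c$ and $h$, and the even windows partition $h$ and $\pi$. Let $H_1$ be the largest value of $|\Lambda(c[1:j])-\Lambda(h[1:j])|$ over endpoints $j$ of odd windows. Define $H_2$ in the same way for $h$, $\pi$, and even windows. Put $H=H_1+H_2$.

**Lemma 7.** *We have $\rho(\pi,c)\le2\max_i a_i$. With expectations over both $\pi$ and $c$, we have $\mathbb EH=O(n\mu)$ and $\mathbb E\max_i a_i=O(n\mu)$.*

*Proof.* The first claim follows by matching window to window, from $c$ to $h$ and from $h$ to $\pi$.

Let $(P,Q)$ be $(c,h)$ or $(h,\pi)$. Both curves are distributed as $\mathcal U$ and are independent of $\sigma$. Hence
$$\mathbb E\rho(P,Q)\le\mathbb E\rho(P,\sigma)+\mathbb E\rho(\sigma,Q)=O(\mu).$$
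Condition on the vertices that $P$ and $Q$ share. The length differences of corresponding windows are then independent and symmetric. By Lévy's inequality and Lemma 2, the corresponding $H_j$ satisfies
$$\mathbb EH_j\le2\,\mathbb E|\Lambda(P)-\Lambda(Q)|=O(n\mu).$$

Corresponding windows occupy arclength intervals whose endpoints differ by at most $H_j$. Traversing these intervals linearly shows that their distance is at most $A(P,Q)+H_j$. Lemma 2 now gives the last claim. ∎

Apply the same construction to $\mathcal V$, with reference $c'$. List the defects of both curves together, and let $a^*$ be their maximum. Compute $b$ with $\rho(c,c')\le b\le O(\rho(c,c'))$, using (P3). Then
$$\rho(\pi,\sigma)\le b+4a^*,\qquad \mathbb Eb=O(\mu).$$
By Markov's inequality, with probability at least $0.9$ the references satisfy $b=O(\mu)$ and $\mathbb E[a^*\mid c,c']=O(n\mu)$. Fix such references.

For $K=20\kappa$ and a threshold $\tau\ge0$, define
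$$T_0=\{s<K\max(b,\tau)\},\qquad T_i=\{K\tau\le s<Ka_i\}.$$
These sets cover $\operatorname{Sub}(4\kappa\rho)$, and hence $\operatorname{Sub}(Z)$. Their total measure is at most $K(b+\varphi(\tau))$, where
$$\varphi(\tau)=\tau+\sum_i\mathbb E(a_i-\tau)_+.$$

**Lemma 8.** *If $\tau\ge2\mathbb Ea^*$, then $\varphi(\tau)\le\tau+6\mathbb Ea^*$.*

*Proof.* Splitting the defects by their vertex index modulo three gives three families of independent variables. For $s\ge\tau$ we have $\Pr[a^*>s]\le1/2$. So within each family,
$$\sum_i\Pr[a_i>s]\le-\ln(1-\Pr[a^*>s])\le2\Pr[a^*>s].$$
Integrate over $s\ge\tau$ and add the three families. ∎

### 4.2 Indecisive Points

Each defect takes at most $k^3$ values, and we list them all. Choose the least $\tau\ge0$ such that
$$\sum_i\Pr[a_i>\tau]\le1.\tag{1}$$
This minimises the convex function $\varphi$, so Lemma 8 gives $\varphi(\tau)=O(n\mu)$.

To sample from $T_i$, choose the three relevant vertices with probability proportional to their probability times $(a_i-\tau)_+$. Then choose $s$ uniformly in $[K\tau,Ka_i)$, and draw all other vertices from their own distributions. Sampling from $T_0$ is immediate. We obtain a $V$-sampler for the union with $V=O(n\mu)$. It takes $\tilde O(n)$ time after $\tilde O(nk^3)$ preprocessing.

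### 4.3 Imprecise Points

For segments and disks, we replace the lists by the following sampler.

**Lemma 9.** *Let $S\subseteq[0,1]^D$ be defined by a constant-size first-order formula with real parameters, and let $B\ge1$ be an integer. In $B^{O(1)}$ time, we can construct a $V$-sampler for $S$ with respect to Lebesgue measure, where $V=O(\operatorname{vol}S+2^{-B})$. Each call takes $B^{O(1)}$ time.*

*Proof.* We use induction on $D$. For $D=0$, take $V=1$ if $S$ is nonempty and $V=0$ otherwise.

For $y\in[0,1]^{D-1}$, the fibre of $S$ over $y$ consists of constantly many intervals. Its total length $\lambda(y)$ is therefore definable by a constant-size formula. Define
$$S_j=\{y:2^{-j-1}<\lambda(y)\le2^{-j}\}\quad(0\le j<B),\qquad S_B=\{y:0<\lambda(y)\le2^{-B}\}.$$
Construct $V_j$-samplers for these sets recursively, and put $V=\sum_j2^{-j}V_j$. By induction, $V=O(\operatorname{vol}S+2^{-B})$.

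To sample, choose $j$ with probability $2^{-j}V_j/V$ and obtain $y$ from the sampler for $S_j$. With probability $2^j\lambda(y)$, output a uniform point of its fibre; otherwise fail. The output density on $S$ is $1/V$. The recursion has constant depth and creates $B^{O(1)}$ sets. ∎

Fix a component for each of the three vertices on which $a_i$ depends, and parametrise each component affinely by a subset of a unit cube. The condition $K\tau\le s<Ka_i$ is a constant-size formula, and $s\le2^{O(L)}$. Lemma 9 therefore gives a sampler for $T_i$.

We try all powers of two $\tau$ between $2^{-B}$ and $2^{O(L)}$, and keep the one with the smallest total $V$. By Lemma 8,
$$V=O(n\mu)+n2^{O(L)-B}.$$
The next lemma shows that $B=O(L+\log n)$ makes the second term negligible.

**Lemma 10.** *If $\mu>0$, then $\mu\ge2^{-O(L)}/n$.*

*Proof.* Treat the references as random. Each $a_i$ depends on at most four random vertices. So $\mathbb Ea_i$ is a sum of volumes of constant-complexity sets with $O(L)$-bit coefficients, with weights at least $2^{-O(L)}$. It is therefore zero or at least $2^{-O(L)}$. If it is positive for some $i$, apply Lemma 7.

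Otherwise $\rho(\pi,c)=0$ almost surely. By continuity, all realisations of $\mathcal U$ are at distance zero from one another, and the same holds for $\mathcal V$. Then $Z$ is constant. It equals the distance between two realisations with integer vertices, so it is at least $2^{-O(L)}$. ∎

Applying Lemma 6 and rescaling $\varepsilon$ proves our first main result.

**Theorem 11.** *Suppose every vertex of $\mathcal U$ and $\mathcal V$ is an independent mixture of at most $k$ points, segments, and disks. The expected continuous or discrete Fréchet distance can be approximated within a factor $1+\varepsilon$ in $\tilde O(nk^3+n^2/\varepsilon^2)$ time.*

## 5 A Subquadratic Algorithm for Indecisive Curves

The algorithm above generates about $n$ samples of size $n$. We now show how to reject most of them after generating only a few vertices.

Since $n$ is only an upper bound, we may assume $n\ge8000$. Throughout this section, $\beta$ is a power of two with $1\le\beta\le n^{1/3}$, and $m_\beta=C_0\beta^2$ for a sufficiently large integer constant $C_0$. We describe the constructions for $\pi$; those for $\sigma$ are identical.

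### 5.1 Bounding the Number of Large Defects

Let $a_{(m)}$ be the $m$th largest defect of $\pi$, or zero if there are fewer than $m$ defects.

**Lemma 12.** *With the expectation over both $\pi$ and $c$, we have $\mathbb Ea_{(m_\beta)}=O(n\mu/\beta)$.*

*Proof.* Put $m=m_\beta$, fix $R>0$, and let $\delta=\beta R/n$. If $a_{(m)}>R$, then one parity class has at least $m/2$ defects above $R$.

Fix a parity class. Condition on $\sigma$, on the vertices of $h$ of the other parity, and on the unordered pairs $\{c_i,\pi_i\}$ in this class. This determines the defects of the class. The curve $h$ now chooses each of the class's windows independently and uniformly from two alternatives. We claim that if at least $m/2$ of these defects exceed $R$, then
$$\Pr[\rho(h,\sigma)\le\delta]\le\tfrac12.\tag{2}$$
Among the windows with defect above $R$, one of the following two cases occurs.

*Case 1: for at least $m/4$ windows, the lengths of the two alternatives differ by at least $R/2$.* By Lemma 2, the event in (2) confines $\Lambda(h)$ to an interval of length $4\beta R$. By the Littlewood–Offord–Erdős bound, its probability is $O(\beta/\sqrt m)$. This is at most $1/2$ for large $C_0$.

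*Case 2: for at least $m/4$ windows, the lengths differ by less than $R/2$.* Call these windows *marked*. Say that a window $P$ *fits at $t$* if
$$\|\hat P(u)-\hat\sigma(t+u)\|\le R/4\qquad\text{for all }0\le u\le\Lambda(P).$$
At most one alternative of a marked window fits at a given $t$. Otherwise the two alternatives would be at distance less than $R/2+R/2$.

Take $q=400\beta\le n$ interior-disjoint stretches of $h$, each containing $g$ marked windows, where $2^g\ge2q\cdot41\beta$. We can choose $g=O(\log2\beta)$, so $qg\le m/4$ for large $C_0$.

Suppose there is a matching of width $\delta$. The stretches and the subcurves of $\sigma$ matched to them have at most $3n$ edges in total. So some stretch and its matched subcurve have at most $3n/q$ edges each. By Lemma 2, the difference between matched arclength positions has absolute value at most $2\beta R$. Along this stretch, it stays within $6\beta R/q<R/20$ of its initial value.

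Round that initial value to the nearest multiple $o$ of $R/10$. There are at most $41\beta$ possible values of $o$. Since $\delta\le R/400$, every marked window of the stretch fits at its starting arclength in $h$ plus $o$.

Now fix a stretch and a value of $o$, and reveal the windows from left to right. The starting arclength of a window depends only on earlier choices. So all $g$ marked windows fit with probability at most $2^{-g}$. A union bound over stretches and offsets proves (2).

Summing over the two parity classes gives
$$\Pr[a_{(m)}>R]\le4\Pr[\rho(h,\sigma)>\beta R/n].$$
Integrating over $R$ proves the lemma. ∎

### 5.2 Decision Procedure

Fix $c$ and $R>0$. Call an index $i$ *large* if $a_i>R$, and *small* otherwise. Define the sparse curve $\pi^R$ as follows. Its $i$th vertex is $\pi_i$ if $i$ is large, or if $i$ is odd and has a large neighbour. Otherwise it is $c_i$.

The *checkpoints* are the even indices and the two ends. Put $\lambda_i=\Lambda(c[1:i])$. For an interior checkpoint $i$, define
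$$t_i=\begin{cases}\lambda_i&\text{if $i$ is small},\\ \lambda_i-\Lambda(h[i-1:i])+\Lambda(\pi[i-1:i])&\text{if $i$ is large}.\end{cases}$$
Both $\pi^R$ and the values $t_i$ are determined by $c$ and the windows of $\pi$ at large indices.

**Lemma 13.** *We always have $\rho(\pi,\pi^R)\le2R$. Suppose further that*
$$\rho(\pi,c)\le\beta R/n\qquad\text{and}\qquad H\le\beta R.\tag{3}$$
*Then, for a constant $C_1$, there is a matching of width at most $3R$ between $\pi^R$ and $c$ that takes every interior checkpoint $i$ to an arclength position within $C_1\beta R$ of both $t_i$ and the interval $[\lambda_{i-2},\lambda_{i+2}]$.*

*Proof.* First replace $\pi_i$ by $c_i$ at all small even indices, obtaining $\pi'$. Matching even windows gives width at most $R$. Next make the replacement at every small odd index whose neighbours are small, obtaining $\pi^R$. Each such replacement changes a window of $h$ into the corresponding window of $c$. So matching odd windows again gives width at most $R$, and this second matching fixes the checkpoints.

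The first matching takes checkpoint $i$ into the window $\pi[i-1:i+1]$. By Lemma 2 applied within that window, its arclength position on $\pi$ is
$$\Lambda(\pi[1:i-1])+\Lambda(\pi'[i-1:i])\pm O(R).$$
By the definitions of $H_1$ and $H_2$,
$$\Lambda(\pi[1:i-1])=\lambda_i-\Lambda(h[i-1:i])\pm H.$$
So the position is within $H+O(R)$ of $t_i$. The same definitions place the entire window within $H$ of $[\lambda_{i-2},\lambda_{i+2}]$.

Finally, compose with an optimal matching of $\pi$ and $c$. By (3) and Lemma 2, this adds at most $R$ to the width and moves arclength positions by at most $2\beta R$. ∎

**Lemma 14.** *After $\tilde O(n\beta^2)$ preprocessing of $c$, $R$, and $\beta$, the following test can be run in $\tilde O(\beta^3)$ time. It takes the list of large indices and their windows, provided that there are fewer than $m_\beta$ of them. It accepts if (3) holds, and it accepts only if $\rho(\pi,c)\le8R$.*

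*Proof.* Let $\Gamma$ consist of $\Lambda(c)$ and the multiples of $R$ in $[0,\Lambda(c)]$. Let $\bar c$ interpolate $\hat c$ linearly at the points of $\Gamma$. This function is $1$-Lipschitz and pointwise within $R$ of $\hat c$. It bends only at grid points adjacent to vertices of $c$, so it can be stored in $O(n)$ space.

For an interior checkpoint $i$, let $G_i$ consist of the grid points within $(C_1+1)\beta R$ of both $t_i$ and $[\lambda_{i-2},\lambda_{i+2}]$. For the two ends, use $\{0\}$ and $\{\Lambda(c)\}$. Each set has size $O(\beta)$.

For consecutive checkpoints $i<j$, relate $x\in G_i$ to $y\in G_j$ if
$$x\le y\qquad\text{and}\qquad\rho(\pi^R[i:j],\bar c[x,y])\le5R.$$
The test accepts if the composition of these relations takes $0$ to $\Lambda(c)$.

*Correctness.* Acceptance gives $\rho(\pi,c)\le2R+5R+R$. If (3) holds, take the matching from Lemma 13, replace $\hat c$ by $\bar c$, and round the positions of the interior checkpoints down to $\Gamma$. Each operation adds at most $R$ to the width, so the test accepts.

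*One piece.* A piece $\pi^R[i:j]$ has constantly many edges. The part of $\bar c$ relevant to it lies within arclength $O(\beta R)$ of constantly many edges of $c$, and therefore has $O(\beta)$ vertices. Free-space propagation [2] computes the image of any subset of $G_i$ in $O(\beta)$ time.

*Several pieces.* Call a relation *crossing-closed* if, whenever it contains $(x,y)$ and $(x',y')$ with $x\le x'$ and $y'\le y$, it also contains $(x,y')$ and $(x',y)$. The relation of one piece has this property, because the two free-space paths intersect. Composition preserves the property: compare the two intermediate points and exchange the paths in the factor where their order reverses.

In a crossing-closed relation, the image of $x$ consists of exactly those points of the total image that lie between the least and greatest images of $x$. Indeed, such a point is related to some $x'$. Apply the property to this pair and to the least image of $x$ if $x'\le x$, or the greatest image otherwise. We can therefore store the relation in $O(\beta)$ space and compute the image of any set in $O(\beta)$ time.

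Build a balanced tree over the pieces of $c$, treating all indices as small. Store the composed relation at each node. Propagating each singleton constructs a node in $O(\beta^2)$ time. A query changes only $O(m_\beta)$ pieces. We process these directly and cover each unchanged stretch by $O(\log n)$ tree nodes. The query time is $O(m_\beta\beta\log n)$. ∎

### 5.3 Sampling and Estimation

**Lemma 15.** *Fix $c$ and $R$. After $\tilde O(k^{O(1)}n)$ preprocessing, we can sample the large indices of $\pi$ and their windows, from left to right, in $\tilde O(k^{O(1)})$ time per index or to report that none remain. We may first condition on the values of three vertices. At any point, we can complete the sample in $\tilde O(k^{O(1)}n)$ time.*

*Proof.* The pairs $(\pi_{i-1},\pi_i)$ form a Markov chain with at most $k^2$ states per step, using dummy vertices at the ends. Whether $i$ is large is determined by one transition. Delete the large transitions from the transition matrices, and store products of the resulting matrices in a balanced tree. Conditioning on three vertices changes three leaves and $O(\log n)$ nodes.

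From a known state, the probability of seeing no large transition up to a given step is obtained from $O(\log n)$ stored matrices. Binary search against a uniform random number thus samples the next large index, or determines that there is none. The same products give the conditional distribution of the transition at that index.

To complete the sample, fill each skipped stretch by dynamic programming, conditioning on its revealed endpoints and on the absence of large transitions. Generate any unexplored suffix from the chain. ∎

**Theorem 16.** *For every fixed $\eta>0$, the expected continuous or discrete Fréchet distance of indecisive curves with at most $k$ options per vertex can be approximated within a factor $3+\varepsilon$ in $\tilde O(k^{O(1)}n^{5/3+\eta}/\varepsilon^2)$ time.*

*Proof.* Let $F(\pi,\sigma)$ be the value returned by (P3). Then $\mu\le\mathbb EF\le(3+\varepsilon)\mu$ and $F\le4\kappa\rho$. We estimate $\mathbb EF$ using the sets $T_i$ from Section 4.2, whose measures sum to $V=O(n\mu)$. We suppress factors $k^{O(1)}$ below.

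Build the structures of Lemmas 14 and 15 for all $\beta$ and all powers of two $R$ between $R_{\min}=2^{-O(L)}/n$ and $2^{O(L)}$. This takes $\tilde O(n^{5/3})$ time. A trial proceeds as follows.

1. Choose a set $T_i$ with probability proportional to its measure. Sample $s$ and, if $i\ne0$, the three relevant vertices. Let $R$ be the largest power of two with $96\kappa R\le s$. If $R<R_{\min}$, go to step 3.
2. For each $\beta$ in increasing order, extend the lists of large indices of both curves until they are complete or have $m_\beta$ entries. Reject if both lists have fewer than $m_\beta$ entries, both tests of Lemma 14 accept, and $b\le8R$.
3. Complete both curves. Reject unless $T_i$ is the first set containing the sampled point.
4. Use (P4) to compute $U$ with $F\le U\le O_\eta(Z)$, and reject if $U\le s$. Otherwise compute $F$, and succeed if $s<F$.

A rejection in step 2 implies $F\le4\kappa\cdot24R\le s$. So the success probability is exactly $\mathbb EF/V$.

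We now bound the probability of surviving each round. Nonzero values of $b$ and the defects are at least $2^{-O(L)}$. So $R_{\min}$ can be chosen such that step 2 is skipped with probability at most $1/n$.

By Lemma 14, a trial that survives round $\beta$ has $s<Y_\beta$, where $Y_\beta$ is a constant multiple of
$$b+\frac n\beta\,\rho(\pi,c)+\frac H\beta+a_{(m_\beta)}+\text{the corresponding three terms for }\sigma.$$
Lemmas 7 and 12 give $\mathbb EY_\beta=O(n\mu/\beta)$, with the references random. Apply Markov's inequality to $\sum_\beta\beta\,\mathbb E[Y_\beta\mid c,c']$. With probability at least $0.9$, the references satisfy $\mathbb E[Y_\beta\mid c,c']=\tilde O(n\mu/\beta)$ for all $\beta$ simultaneously.

Step 2 precedes the check for overlapping sets, so we must also bound the overlap. Condition on the outcome of step 1 for some $i\ne0$. At most five defects are affected. The other events $s<Ka_j$ split into three independent families, and by (1) their expected number is at most one. By a Chernoff bound, the point lies in $O(\log n)$ sets except with probability $1/n$. Hence, for every measurable $S$,
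$$\sum_i\nu(T_i\cap S)\le O(\log n)\,\nu(S)+V/n.$$
Take $S=\operatorname{Sub}(Y_\beta)$ and use $V=O(n\mu)$. A trial survives round $\beta$ with probability $\tilde O(n\mu/(\beta V))$.

There are at most $V/\mu=O(n)$ trials per success in expectation, and $\tilde O(n/\beta)$ of them survive round $\beta$. The expected costs per success are therefore as follows.

- Steps 1 and 2 cost $\sum_\beta\tilde O((n/\beta)\beta^3)=\tilde O(n^{5/3})$.
- Only $\tilde O(n^{2/3})$ trials reach step 3. Completing them and applying (P4) costs $\tilde O(n^{5/3+\eta})$.
- A trial computes $F$ with probability at most $\mathbb EU/V=O_\eta(\mu/V)$. These computations cost $\tilde O(n^{5/3})$.

Lemma 5 and a rescaling of $\varepsilon$ finish the proof. ∎

## 6 Algorithms for Markov Curves

With dependent vertices, a hybrid of two realisations need not be a realisation. Instead, we assign each state a position on a reference curve, based on how much length typically remains after that state.

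Let $N$ be the total number of states and arcs. In the discrete case, subdivide each arc at the apex of its lift and double all coordinates. All vertices and edge lengths are then integral.

Draw one reference $c$ from $\mathcal V$. By the triangle inequality, $\mathbb E[\rho(\pi,c)+\rho(\sigma,c)]=O(\mu)$. With probability at least $0.9$, this bound also holds conditionally on $c$. Fix such a reference. We describe the construction for $\pi$.

### 6.1 Local Defects

Let $W_v$ be the length of the remaining walk from state $v$. We compute integers $r^-(v)\le r^+(v)$ such that
$$\Pr[W_v\le r^-(v)]\ge\tfrac1{32},\qquad \Pr[W_v\ge r^+(v)]\ge\tfrac1{32},\qquad \Pr[r^-(v)\le W_v\le r^+(v)]\ge\tfrac34.\tag{4}$$
By Chernoff bounds, the empirical $1/16$- and $15/16$-quantiles of $O(\log N)$ samples satisfy (4) at all states with probability at least $0.99$. We obtain one sample for every state in $O(N)$ total time: choose one outgoing arc per state and add lengths in reverse topological order.

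Put $t(v)=\Lambda(c)-r^-(v)$ and $w(v)=r^+(v)-r^-(v)$. For an arc $e=uv$, define
$$\gamma(e)=\sum_j\ \max_{0\le x\le\Lambda(e)}\bigl|\hat e(x)_j-\hat c(t(u)+x)_j\bigr|,$$
where $j$ ranges over the coordinates. The defect of $e$ is
$$\max\{w(v),\ |\Lambda(e)-t(v)+t(u)|,\ \gamma(e)\}.$$
The defect of an initial state $v$, identified with its location, is $\max\{w(v),|t(v)|,\|v-c_1\|\}$. Let $\ell(\pi)$ be the largest defect on the walk.

For the walk $v_1,v_2,\dots$, define
$$M_i=\Lambda(\pi[1:i])-t(v_i),\qquad H^*=\max_i\max\{|M_i|,|M_i+w(v_i)|\},$$
where $i$ now counts states. The final value of $M_i$ is $M_{\mathrm{end}}=\Lambda(\pi)-\Lambda(c)$. Given the walk up to step $i$, this value is distributed as $M_i+W_{v_i}-r^-(v_i)$.

**Lemma 17.** *We have $\mathbb EH^*=O(n\mu)$ and $\mathbb E\ell(\pi)=O(n\mu)$.*

*Proof.* If $H^*>s$, there is a first step at which $M_i<-s$ or $M_i+w(v_i)>s$. By (4), we then have $|M_{\mathrm{end}}|>s$ with conditional probability at least $1/32$. So $\mathbb EH^*\le32\,\mathbb E|M_{\mathrm{end}}|=O(n\mu)$, by Lemma 2.

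The widths $w(v_i)$, the increments $|M_{i+1}-M_i|$, and $|t(v_1)|$ are at most $2H^*$. The remaining terms in the defects are at most $(d+1)(A(\pi,c)+H^*)$. Apply Lemma 2 again. ∎

Small defects could still accumulate along the walk. The next lemma shows that this is unlikely.

**Lemma 18.** *For $s>0$ and every integer $j\ge1$,*
$$\Pr[\ell(\pi)\le s\text{ and }\rho(\pi,c)>(6j+3)s]\le3^{-j}\Pr[H^*>s].$$

*Proof.* Compare the curves at equal arclength. Along the arc leaving $v_i$, their distance is at most $\ell(\pi)+|M_i|$. After $\pi$ ends, it grows by at most $|M_{\mathrm{end}}|$. Hence
$$\rho(\pi,c)\le\ell(\pi)+2\max_i|M_i|.$$
The event in the lemma therefore requires $\max_i|M_i|>(3j+1)s$.

Kill the walk when it first meets a defect above $s$. From a live step $i$, say that an *excursion* is completed at the first later live step $i'$ with $|M_{i'}-M_i|>2s$. After an excursion, (4) places $M_{\mathrm{end}}$ in $[M_{i'},M_{i'}+s]$ with probability at least $3/4$. This interval is disjoint from $[M_i,M_i+w(v_i)]$. But from step $i$, the probability of finishing outside the latter interval is at most $1/4$. So an excursion is completed with conditional probability at most $1/3$.

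On a live walk, $|M_1|\le s$ and all increments are at most $s$. The first value of $|M_i|$ above $s$ is thus at most $2s$, and each excursion changes $M_i$ by at most $3s$. To exceed $(3j+1)s$, the walk must first exceed $s$ and then complete $j$ successive excursions. The Markov property gives the bound. ∎

### 6.2 Sampling and Estimation

**Theorem 19.** *The expected continuous or discrete Fréchet distance between two independent Markov curves of total size $N$, whose realisations have at most $n$ vertices, can be approximated within a factor $1+\varepsilon$ in $\tilde O(N+n^2/\varepsilon^2)$ time.*

*Proof.* Let $\bar\ell$ be $\ell$ rounded up to a power of two, with zero unchanged. Put $J=2\kappa(6j+3)$ and
$$T=\{s<J\bar\ell(\pi)\}\cup\{s<J\bar\ell(\sigma)\}.$$
We have $Z\le2\kappa\max\{\rho(\pi,c),\rho(\sigma,c)\}$. So at any point of $\operatorname{Sub}(Z)\setminus T$, one of the curves satisfies the event of Lemma 18 with parameter $s/J$. Integrating and using Lemma 17 gives
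$$\nu(\operatorname{Sub}(Z)\setminus T)=O(J3^{-j}n\mu).$$
This is at most $\varepsilon\mu$ for a suitable $j=O(\log(n/\varepsilon))$. By Lemma 17, the two sets forming $T$ have total measure $\tilde O(n\mu)$.

To compute $\gamma(e)$, we maximise and minimise a linear function over a contiguous range of the graph of each coordinate of $\hat c$. A balanced tree storing planar convex hulls answers each such query in $O(\log^2n)$ time. So all defects take $\tilde O(N+n)$ time to compute.

The maxima defining $\gamma(e)$ occur at integer positions. Their denominators divide a product of two edge lengths. Thus nonzero defects lie between $2^{-O(L)}$ and $n2^{O(L)}$, and $\bar\ell$ takes $O(L+\log n)$ values.

The set $\{s<J\bar\ell(\pi)\}$ is a disjoint union of the products
$$\{\bar\ell(\pi)\ge2^q\}\times[J2^{q-1},J2^q),$$
with the lowest interval extended down to zero. For each $q$, one backward pass computes the probability of meeting a rounded defect of at least $2^q$ from each state. These probabilities give the measure of the product. They also let us sample the conditioned walk: weight each choice by its probability of meeting such a defect until one is met, and then continue without conditioning. With cumulative tables, a sample takes $\tilde O(n)$ time.

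We treat $\sigma$ in the same way and combine the two samplers as in Section 3. The result is a $V$-sampler for $T$ with $V=\tilde O(n\mu)$. Lemma 6 completes the proof. ∎
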